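\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{exem}[prop]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
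\newcommand{\QED}{\nolinebreak\hfill$\blacksquare$\medbreak\par}

\title{Minimal Lagrangian submanifolds in the tangent bundle of a K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tangent bundle $TM$ of a K\"ahler manifold of complex dimension $n$ carries a canonical pseudo-K\"ahler structure of neutral signature. For $n=1$, Anciaux, Guilfoyle and Romon proved that a minimal Lagrangian surface of $TM$ is locally an affine normal bundle over a geodesic, unless the base is flat. We treat every dimension and every metric. If the Ricci tensor is non-degenerate, or if $M$ is compact and the metric is generic in its K\"ahler class, the minimal Lagrangian submanifolds are locally the affine normal bundles over the $J$-minimal totally real submanifolds of $M$. For an Einstein metric with non-zero constant, the latter are the minimal Lagrangian submanifolds of $M$. In general we give a sharp bound for the rank of the projection to $M$ and characterize minimality in each rank. Finally we show that the ranks which occur over every Ricci-flat base are exactly $n$, $n+1$, $2n-1$ and $2n$.
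\end{abstract}

\section*{Introduction}

If $(M,g,j)$ is a K\"ahler manifold, then $TM$ is a complex manifold, and it is also symplectic since $g$ identifies it with $T^*M$. The complex structure $\J$ and the symplectic form $\Om$ are compatible and define a pseudo-K\"ahler metric $\G$ of neutral signature. This structure was studied for surfaces by Guilfoyle and Klingenberg \cite{GK}, in connection with the space of oriented lines of $\R^3$, and in every dimension and signature by Anciaux and Romon \cite{AR}.

\bigskip

When $M$ is a surface, the minimal Lagrangian surfaces of $TM$ were determined locally by Anciaux, Guilfoyle and Romon \cite{AGR}. Their main theorem says that such a surface is either an affine normal bundle over a geodesic, or a graph over a flat region of $M$. In complex dimension $n$, the projection of a non-degenerate Lagrangian submanifold to $M$ may have any rank between $n$ and $2n$. One therefore has to find what replaces geodesics and flatness, and to understand the intermediate ranks, which have no counterpart for surfaces.

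\bigskip

We show that geodesics are replaced by the \emph{$J$-minimal} submanifolds of Borrelli \cite{Bo} and Lotay--Pacini \cite{LP}, and flatness by Ricci-flatness. The rank exceeds $n$ by at most the complex nullity of the Ricci tensor. This gives a complete local classification when that tensor is non-degenerate, and it shows that the dichotomy of \cite{AGR} holds for all K\"ahler--Einstein metrics (Theorem \ref{one}). For an arbitrary metric, minimality in each rank is equivalent to the reality of an explicit polynomial (Theorem \ref{two}).

\bigskip

For $n\geq 2$ the dichotomy fails for some real analytic metrics (Example \ref{tube}). We prove nevertheless that the classification holds, with no assumption on the curvature, for an open and dense set of metrics in any K\"ahler class of any compact manifold (Theorem \ref{three}). At the other extreme, over a Ricci-flat base the rank bound excludes nothing. There we prove that the ranks $n$, $n+1$, $2n-1$ and $2n$ always occur, and that all the others can be made to disappear locally by an arbitrarily small Ricci-flat perturbation (Theorem \ref{four}).

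\bigskip

Section 1 contains the definitions, the statements and two lemmas. Theorems \ref{one} and \ref{two} are proved in Section 2. The existence results are in Section 3, and the non-existence results for generic metrics are in Section 4.

\bigskip

We end this introduction with related work. The vanishing of the Ricci form on a minimal Lagrangian submanifold is classical (\emph{cf.} \cite{Br}), and the Ricci tensor of $\G$ was computed in \cite{AR}; our rank bound combines these two facts with linear algebra. Minimal Lagrangian submanifolds of flat indefinite complex space are studied in \cite{Dg} and \cite{An1}. Spaces of geodesics, which generalize $T\mathbb{S}^2$ in another direction, are studied in \cite{An2}. The condition in Theorem \ref{two} plays the role that the austere and twisted-austere conditions play for the Euclidean metric of $T^*\R^n$ (\emph{cf.} \cite{HL}, \cite{KL}, \cite{IK}). Our generic statements are in the spirit of \cite{MW}, which deals with totally geodesic submanifolds.

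\section{Preliminaries and statements of results}

\subsection{The structures of $TM$}

Let $(M,g,j)$ be a pseudo-K\"ahler manifold of complex dimension $n$, with Levi-Civita connection $\nabla$ and Ricci form $\rho=\Ric(j\cdot,\cdot)$. We reserve the word K\"ahler for positive definite metrics. All objects are smooth. In holomorphic coordinates we write $dz=dz^1\wedge\dots\wedge dz^n$. The canonical bundle $\cK_M$ has the Hermitian norm $|dz|^2=|\det(g_{\alpha\bar\beta})|^{-1}$. Its Chern connection is the one induced by $\nabla$, and its curvature is a non-zero constant multiple of $\rho$.

Let $\pi:TM\to M$ be the projection, $P=d\pi$, and $K$ the connection map, which sends the velocity of a curve $(p(s),V(s))$ to $\nabla_{p'}V$. In the splitting $X\simeq(PX,KX)$ we set
\[
\J=j\oplus j,\qquad \Om(X,Y)=g(KX,PY)-g(PX,KY),\qquad \G=\Om(\J\cdot,\cdot).
\]
We have $\Om=d\lambda$, where $\lambda_{(p,V)}(X)=g(V,PX)$. By the Main Theorem of \cite{AR}, where the metric has the opposite sign, $(\J,\G,\Om)$ is a pseudo-K\"ahler structure of signature $(2n,2n)$ and $\J$ is the canonical complex structure of $TM$. Thus the functions $z^\alpha$ and $w^\alpha=dz^\alpha(V)$ are holomorphic coordinates on $TM$.

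\begin{defi}
A $2n$-dimensional submanifold $L$ of $TM$ is \emph{Lagrangian} if $\Om|_L=0$, and \emph{minimal} if its induced metric is everywhere non-degenerate and its mean curvature vanishes. Its \emph{rank} at $x$ is $\rk(x)=\dim P(T_xL)$.
\end{defi}

The rank is lower semicontinuous, hence locally constant on a dense open subset of $L$. When we speak of a submanifold of a given rank, we mean that the rank is constant.

A submanifold $N$ of $M$ is \emph{CR-generic} if $T_pN+jT_pN=T_pM$ for all $p\in N$. In this case we denote by $m$ the complex rank of $H=TN\cap jTN$, so that
\[
\dim N=n+m,\qquad c:=\operatorname{codim}N=n-m .
\]
If $m=0$ we call $N$ \emph{totally real}. There is then locally a unit section $\Theta_N$ of $\cK_M|_N$, unique up to sign, which takes real values on $TN$.

\begin{defi}
A totally real submanifold $N$ is \emph{$J$-minimal} if $\Theta_N$ is parallel along $N$.
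\end{defi}

In a K\"ahler manifold these are the critical points of the $J$-volume (\emph{cf.} \cite{Bo} and \cite[Section 2]{LP}). In a Riemannian surface they are the geodesics.

\subsection{Statements of the main theorems}

Given a submanifold $N$ of $M$ and a real function $u$ on $N$, the corresponding \emph{affine normal bundle} is
\[
L(N,u)=\{(p,V)\in TM:\ p\in N,\ g(V,\cdot)|_{T_pN}=du_p\}.
\]
It is Lagrangian, since $\lambda$ restricts to $d(u\circ\pi)$ on it. Our first result requires no assumption on the constancy of the rank.

\begin{theo}\label{one}
Let $(M,g,j)$ be a pseudo-K\"ahler manifold of complex dimension $n$, and let $\nu(p)$ be the complex dimension of the kernel of $\Ric_p$. At every point $x$ of a minimal Lagrangian submanifold $L$ of $TM$,
\begin{equation}\label{bound}
n\leq\rk(x)\leq n+\nu(\pi(x)).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] A submanifold of $TM$ is minimal Lagrangian of rank $n$ if and only if it is locally an open subset of some $L(N,u)$, with $N$ $J$-minimal and $u$ arbitrary. If $\Ric$ is non-degenerate, there are no other minimal Lagrangian submanifolds.
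\item[(ii)] If $\Ric$ is a constant multiple of $g$, then either $L$ is locally an affine normal bundle over a minimal Lagrangian submanifold of $M$, or $g$ is Ricci-flat.
\end{itemize}
\end{theo}

For $n=1$ and $g>0$ we recover Theorem 1 of \cite{AGR}. Every value allowed by (\ref{bound}) is attained (Example \ref{product}).

To describe the other ranks, let $N$ be CR-generic and locally given by independent equations $r_1=\dots=r_c=0$. Extend $u$ to a neighbourhood of $N$ and set $U_t=u+\sum t_ar_a$ for $t\in\R^c$. Then $L(N,u)$ is parametrized by
\begin{equation}\label{param}
X(p,t)=(p,\nabla U_t(p)),\qquad (p,t)\in N\times\R^c .
\end{equation}
Choose a basis $Z_1,\dots,Z_m$ of $H^{1,0}_p$ and $(1,0)$-forms $\zeta^k$ with $\zeta^k(Z_l)=\delta_{kl}$, and set
\[
\Phi(p,t)=\det\big(\nabla^2U_t(Z_k,Z_l)\big)\,
\big(\zeta^1\wedge\dots\wedge\zeta^m\wedge\pa r_1\wedge\dots\wedge\pa r_c\big)^{2}\ \in\ \cK^2_{M,p}.
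\]
Here the Hessian is extended complex bilinearly, the square is a tensor square, and an empty determinant equals $1$. This expression does not depend on the $Z_k$ and $\zeta^k$. It is a polynomial in $t$ of degree at most $m$.

\begin{theo}\label{two}
Let $(M,g,j)$ be any pseudo-K\"ahler manifold. Near a point where its rank is locally constant, a non-degenerate Lagrangian submanifold of $TM$ is an open subset of some $L(N,u)$ with $N$ CR-generic.

Such a bundle is non-degenerate at $X(p_0,t_0)$ if and only if $\Phi(p_0,t_0)\neq0$. It is then minimal near that point if and only if $\cK_M^2|_N$ has a non-zero parallel section $\sigma$ near $p_0$ such that
\[
\Phi(p,t)\in\R\,\sigma(p)\qquad\text{for all $p\in N$ near $p_0$ and all $t\in\R^c$.}
\]
\end{theo}

For most metrics, the hypothesis on the Ricci tensor in Theorem \ref{one}(i) is unnecessary.

\begin{theo}\label{three}
On a compact complex manifold $M$, every K\"ahler class contains a $C^\infty$-open and dense set of K\"ahler metrics for which every minimal Lagrangian submanifold of $TM$ is locally an affine normal bundle over a $J$-minimal submanifold.
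\end{theo}

Our last result concerns the second alternative of Theorem \ref{one}(ii).

\begin{theo}\label{four}
Let $(M,g,j)$ be a connected Ricci-flat K\"ahler manifold of complex dimension $n$.
\begin{itemize}
\item[(i)] Every fibre of $TM$ meets minimal Lagrangian submanifolds of each of the ranks $n$, $n+1$, $2n-1$ and $2n$.
\item[(ii)] Suppose that $M$ is non-compact, and let $M'$ be a relatively compact open subset. On a neighbourhood of $\overline{M'}$, the metric $g$ is a $C^\infty$-limit of Ricci-flat K\"ahler metrics for which $TM'$ contains no minimal Lagrangian submanifold of any other rank.
\end{itemize}
\end{theo}

No completeness is assumed, either of $M$ or of the submanifolds, so (ii) applies to a small ball in any Ricci-flat K\"ahler manifold. It does not decide which ranks occur for a prescribed metric, such as a Calabi--Yau metric on a closed manifold. Note also that, by (\ref{bound}) and (i), a K\"ahler metric is Ricci-flat near $p$ if and only if there is a minimal Lagrangian graph over some neighbourhood of $p$.

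\subsection{Some preliminary results}

The first lemma is well known in the definite case (\emph{cf.} \cite{HL}, \cite{LP}). We shall use it both in $M$ and in $TM$.

\begin{lemm}\label{maslov}
A Lagrangian submanifold $S$ of a pseudo-K\"ahler manifold, with metric $G$, complex structure $J$ and Levi-Civita connection $D$, is non-degenerate if and only if it is totally real. In that case
\[
D\Theta_S=-i\,\mu_S\otimes\Theta_S,\qquad\text{where }\ \mu_S=G(\tr\II,J\,\cdot)|_{TS}.
\]
In particular $S$ is minimal if and only if it is $J$-minimal.
\end{lemm}
\emph{Proof.}
The first claim follows from $TS^\perp=JTS$. Let $(e_a)$ be a local orthonormal frame of $S$, with $G(e_a,e_a)=\epsilon_a=\pm1$. It is a pseudo-unitary frame of the ambient tangent bundle, so the value of $\Theta_S$ on it is a non-zero constant. For $Y$ tangent to $S$, the coefficient of $e_a$ in $D_Ye_a$, in this complex frame, is $i\epsilon_aG(\II(Y,e_a),Je_a)$. Hence
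\[
D_Y\Theta_S=-i\sum_a\epsilon_aG(\II(Y,e_a),Je_a)\,\Theta_S .
\]
Since $J$ is parallel and $S$ is Lagrangian, $G(\II(\cdot,\cdot),J\cdot)$ is totally symmetric, and the formula follows. \QED

\begin{lemm}\label{canonical}
The rule $dz\wedge dw\mapsto(dz)^2$ defines an isomorphism $\cK_{TM}\to\pi^*\cK_M^2$ which preserves the connections and multiplies the norms by a constant.
\end{lemm}
\emph{Proof.}
A change of coordinates $\varphi$ on $M$ induces the change $(z,w)\mapsto(\varphi(z),d\varphi(z)w)$, whose Jacobian is $(\det d\varphi)^2$. So the isomorphism is well defined and holomorphic. The horizontal and vertical lifts of the $\pa/\pa z^\alpha$ form a frame which differs from the coordinate frame of $TM$ by a unipotent matrix. In this frame the Hermitian matrix of $\G$ has vanishing diagonal blocks and off-diagonal blocks $\pm i(g_{\alpha\bar\beta})$. Its determinant has modulus $|\det(g_{\alpha\bar\beta})|^2$, which proves the claim on the norms. The Chern connections therefore correspond. \QED

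\section{Proof of Theorems \ref{one} and \ref{two}}

\subsection{Lagrangian submanifolds of constant rank}

\begin{prop}\label{structure}
If a Lagrangian submanifold $L$ of $TM$ is non-degenerate at $x$, then $E=P(T_xL)$ satisfies $E+jE=T_{\pi(x)}M$. A Lagrangian submanifold of constant rank is locally an open subset of an affine normal bundle.
\end{prop}
\emph{Proof.}
For the first claim, apply $P$ to $T_xL\oplus\J T_xL=T_xTM$. If the rank is constant, we may shrink $L$ so that $\pi|_L$ is a submersion with connected fibres onto a submanifold $N$, and so that the closed form $\lambda|_L$ is exact. Since $\lambda$ vanishes on $\ker P$, a primitive has the form $u\circ\pi$. The identity $\lambda|_L=d(u\circ\pi)$ says that $L\subset L(N,u)$, and the two have the same dimension. \QED

\begin{prop}\label{phase}
Let $N$ be CR-generic. Then $L=L(N,u)$ is non-degenerate exactly where $\Phi\neq0$. There, the isomorphism of Lemma \ref{canonical} sends $\Theta_L$ to a locally constant multiple of $\Phi/|\Phi|$.
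\end{prop}
\emph{Proof.}
Formula (\ref{param}) defines $X(p,t)$ for all $p$ in a neighbourhood of $N$, and $w^\alpha\circ X=g^{\alpha\bar\beta}\pa_{\bar\beta}U_t$. The mixed Christoffel symbols of $g$ vanish. Hence, modulo $dz^1,\dots,dz^n$,
\[
X^*dw^\alpha\equiv g^{\alpha\bar\beta}\Big(\nabla^2_{\bar\beta\bar\gamma}U_t\,d\bar z^\gamma+\sum_a\pa_{\bar\beta}r_a\,dt_a\Big),
\qquad dr_b\equiv\pa_{\bar\gamma}r_b\,d\bar z^\gamma .
\]
It follows that
\[
X^*(dz\wedge dw)\wedge dr_1\wedge\dots\wedge dr_c
=\frac{\overline{\Psi}}{\det(g_{\alpha\bar\beta})}\,dz\wedge d\bar z\wedge dt_1\wedge\dots\wedge dt_c,
\]
where
\[
\Psi=\det\begin{pmatrix}\nabla^2_{\beta\gamma}U_t&\pa_\beta r_a\\ \pa_\gamma r_b&0\end{pmatrix}.
\]
Thus the restriction of $dz\wedge dw$ to $L$ is $i^n\overline\Psi$ times a real volume form. So $L$ is totally real, that is non-degenerate, exactly where $\Psi\neq0$, and there $\Theta_L$ is a real multiple of $i^{-n}\Psi\,dz\wedge dw$.

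The expression $\Psi\,(dz)^2$ does not depend on the basis of $T^{1,0}_pM$ in which it is computed. Since $N$ is CR-generic, the forms $\zeta^k,\pa r_a$ are a basis of $(1,0)$-forms, and the dual basis begins with $Z_1,\dots,Z_m$. In that basis the matrix above is
\[
\begin{pmatrix}\nabla^2U_t(Z_k,Z_l)&*&0\\ {*}&*&I_c\\0&I_c&0\end{pmatrix}.
\]
Hence $\Psi\,(dz)^2=(-1)^c\Phi$. \QED

\noindent\emph{Proof of Theorem \ref{two}.}
Only the last assertion remains. Take a connected product neighbourhood $N'\times T'$ of $(p_0,t_0)$ on which $\Phi\ne0$. By Lemmas \ref{maslov} and \ref{canonical} and Proposition \ref{phase}, its image is minimal if and only if $\Phi/|\Phi|$ is parallel for the connection pulled back from $\cK^2_M|_{N'}$. This means that $\Phi/|\Phi|$ is independent of $t\in T'$ and defines a parallel section $\sigma$ along $N'$. In that case the polynomial $t\mapsto\Im(\Phi(p,t)/\sigma(p))$ vanishes on $T'$, hence on $\R^c$. Conversely, if $\Phi$ is a real multiple of a parallel section $\sigma$, then $\Phi/|\Phi|=\pm\sigma/|\sigma|$ is parallel. \QED

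\subsection{The rank and the Ricci curvature}

\emph{Proof of Theorem \ref{one}.}
By Lemmas \ref{maslov} and \ref{canonical}, the bundle $\pi^*\cK_M^2|_L$ has local non-zero parallel sections, so $\pi^*\rho$ vanishes on $L$. Let $x\in L$, $p=\pi(x)$, $E=P(T_xL)$ and $H=E\cap jE$. We know that $E+jE=T_pM$, so $\rk(x)=n+\dim_\C H$. For $Y\in H$ and $Y'\in E$ we have
\[
\rho(Y,Y')=0,\qquad\rho(Y,jY')=-\rho(jY,Y')=0,
\]
because $Y$, $jY$ and $Y'$ all lie in $E$. Therefore $H\subset\ker\Ric_p$, which proves (\ref{bound}).

By Proposition \ref{structure}, a non-degenerate Lagrangian submanifold of rank $n$ is locally open in some $L(N,u)$ with $N$ totally real. For any totally real $N$ and any $u$, we have $\Phi=(\pa r_1\wedge\dots\wedge\pa r_n)^2\neq0$. The forms $\pa r_a$ are purely imaginary on $TN$, so $\Phi/|\Phi|=\pm\Theta_N^2$. By Theorem \ref{two}, $L(N,u)$ is non-degenerate, and it is minimal if and only if $N$ is $J$-minimal. Together with (\ref{bound}) this gives (i).

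If $\Ric$ is a non-zero multiple of $g$, then $L$ has rank $n$, and $\rho|_N=0$ says that $N$ is Lagrangian. Being $J$-minimal, $N$ is minimal by Lemma \ref{maslov}. This gives (ii). \QED

\begin{rema}
For every totally real $N$, the bundle $L=L(N,u)$ is Hamiltonian stationary, i.e.\ $\mu_L$ is coclosed; for $n=1$ this is part of \cite[Proposition 2.1]{AGR}. Indeed, $\mu_L$ is pulled back from $N$ by the proof above. If $s$ denotes coordinates on $N$, then $\G(X_{t_a},X_{t_b})=0$, and $\G(X_{t_a},X_{s_b})=g(j\nabla r_a,\pa_{s_b})$ depends only on $s$. So the volume density is independent of $t$, and the vector field dual to $\mu_L$ has the form $\sum f_a(s)\pa_{t_a}$. Its divergence vanishes.
\end{rema}

\section{Minimal Lagrangian submanifolds of higher rank}

We first write $\Phi$ for a graph. Let $1\leq m\leq n$ and $c=n-m$. Denote the coordinates of $\C^n=\C^m\times\C^c$ by $z=(z',x+iy)$, and set $W=\{y=0\}$. Given a germ $F:W\to\R^c$ with $F(0)=0$ and $dF(0)=0$, let
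\[
N_F=\{y=F(z',x)\},\qquad r_a=y_a-F_a(z',x).
\]
We take $u$ independent of $y$, and $\zeta^k=dz^k$ for $k\leq m$; this determines the $Z_k$. Define $\kappa$ by $\zeta^1\wedge\dots\wedge\zeta^m\wedge\pa r_1\wedge\dots\wedge\pa r_c=\kappa\,dz$. Both $Z_k$ and $\kappa$ are rational functions of $dF$, independent of the metric. At the origin $Z_k=\pa/\pa z^k$, and $\kappa^2=(2i)^{-2c}$ is real. Introduce the complex symmetric $m\times m$ matrices
\[
B_0=\big(\nabla^2u(Z_k,Z_l)\big),\qquad B_a=\big(\nabla^2r_a(Z_k,Z_l)\big),\qquad B(t)=\sum_{a=1}^ct_aB_a .
\]
If $dz$ is parallel, the condition of Theorem \ref{two} with $\sigma=(dz)^2$ reads
\begin{equation}\label{main}
\Im\big[\kappa^2\det(B_0+B(t))\big]=0\qquad\text{for all }t\in\R^c .
\end{equation}

\noindent\emph{Proof of Theorem \ref{four}(i).}
Take holomorphic coordinates centred at the given point of $M$, with Christoffel symbols vanishing at $0$. As $\rho=0$, there is a local parallel form $f\,dz$ with $f(0)=1$. The function $f$ is holomorphic and $df(0)=0$. Replacing $z^1$ by $\int_0^{z^1}f\,dz^1$ changes the coordinates by $O(|z|^3)$, so we may assume in addition that $dz$ is parallel. Then $\det(g_{\alpha\bar\beta})$ is constant. A local K\"ahler potential thus solves an analytic elliptic equation, and $g$ is real analytic.

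The submanifold $\R^n$ is $J$-minimal, which gives rank $n$. For the other ranks, let $v=\Re\sum_{k\leq m}(z^k)^2$. We consider three second order systems on $W$, each of which implies (\ref{main}), together with a $2$-jet at the origin.
\begin{itemize}
\item For $m=n$, the unknown is $u$ and the equation is $\Im\det B_0=0$. The jet is that of $u=v$.
\item For $m=n-1\geq1$, we set $u=0$. The unknown is $F_1$ and the equation is $\Im(\kappa^2\det B_1)=0$. The jet is that of $F_1=-v$.
\item For $m=1$, the unknowns are $u,F_1,\dots,F_c$ and the equations are $\Im(\kappa^2B_a)=0$ for $0\leq a\leq c$. The jet is that of $u=v$, $F=0$.
\end{itemize}
At the origin $B_0=(\pa_{z^k}\pa_{z^l}u)$ and $B_a=-(\pa_{z^k}\pa_{z^l}F_a)$, while $(\pa_{z^k}\pa_{z^l}v)=I_m$. So each jet satisfies its system at $0$, and $\Phi(0,\cdot)\not\equiv0$.

Choose linear coordinates on $W$, the first of which is $s=\Re z^1-\Im z^1$. We have $\pa_{z^1}^2(s^2)=i$. Hence adding $\varepsilon s^2$ to one unknown changes the first diagonal entry of the corresponding matrix at $0$ by $\pm i\varepsilon$, and changes no other entry. By the implicit function theorem, each system can be solved analytically for the second $s$-derivatives of its unknowns near the given jet. The Cauchy--Kovalevskaya theorem, with the Cauchy data on $\{s=0\}$ of the polynomials above, gives a solution with that jet. Theorem \ref{two} then provides a minimal Lagrangian submanifold of rank $n+m$ meeting the fibre over $0$. \QED

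\begin{exem}\label{product}
Let $M=\C^\nu\times(\mathbb{S}^2)^{n-\nu}$ and $0\leq m\leq\nu$. Take the product of $m$ copies of the graph of $\nabla\Re(z^2)$ in $T\C$ with normal bundles of geodesics in the other $n-m$ factors. It is minimal Lagrangian of rank $n+m$. So (\ref{bound}) is sharp, and all ranks from $n$ to $2n$ occur over a flat base.
\end{exem}

\begin{exem}\label{tube}
Let $n\geq2$, $\xi=\Re z$ and $f=\xi_n^4(1+\xi_1^2+\dots+\xi_{n-1}^2)$. The Cauchy--Kovalevskaya theorem gives an analytic function $\phi(\xi)$ near $0$ whose real Hessian is positive definite with determinant $e^{-f}$. For the metric with potential $\phi$ we have $\Ric_{\alpha\bar\beta}=\frac14f_{\xi_\alpha\xi_\beta}$, which near $0$ is positive definite off the hypersurface $\{\xi_n=0\}$. Along this hypersurface $df=0$, so $dz$ is parallel there. For $1\le m\leq n-1$ take
\[
N=\{\xi_{m+1}=\dots=\xi_n=0\},\qquad u=\xi_1^2+\dots+\xi_m^2 .
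\]
The Christoffel symbols are real, so $\Phi\in\R\,(dz)^2$; moreover $\Phi(0,0)\neq0$. Thus all the ranks $n+1,\dots,2n-1$ occur for an analytic metric whose Ricci curvature is positive on a dense open set.
\end{exem}

\section{The case of generic metrics}

Theorems \ref{three} and \ref{four}(ii) are proved together by counting jets. A submanifold of codimension $c$ depends on $c$ functions, and we show that the equations it must satisfy impose on the metric as many conditions as $c+1$ functions of the same variables.

\subsection{Exceptional points}

We work on an open subset of $\C^n$ with a K\"ahler metric $g_{\alpha\bar\beta}=\phi_{\alpha\bar\beta}$, and keep the notation of Section 3. There are two settings.

\medskip

In the \emph{general setting}, $\phi$ is arbitrary and $m=1$. We consider one system:
\begin{itemize}
\item[(K)] the pull-back of $\rho$ to $N_F$ vanishes.
\end{itemize}

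In the \emph{Ricci-flat setting}, $\det(\phi_{\alpha\bar\beta})=1$ and $m$ is fixed with $2\leq m\leq n-2$, so that $c\geq2$. We consider the following systems. The equations are imposed for all $t$ and at all points of $N_F$ near $0$, and the side conditions only at the origin.
\begin{itemize}
\item[(R1)] $\Im(\kappa^2\det B(t))=0$. At the origin, $\det B(t)\not\equiv0$ and the matrices $B_1,\dots,B_c$ span a complex vector space of dimension at least two.
\item[(R2)] $\Im(\kappa^2\det B(t))=0$, and $B_a\wedge B_b=0$ for $1\le a,b\le c$, in the complex exterior square of the space of matrices. At the origin, $\det B(t)\not\equiv0$.
\item[(R3)] For a given $s<m$, all minors of order $s+1$ of $B(t)$ vanish. At the origin, some $B(t)$ has rank $s$.
\end{itemize}

We call a point \emph{exceptional} for $\phi$ if one of the systems of the setting has a solution $F$ after some complex affine change of coordinates which moves the point to $0$ and has determinant of modulus one.

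\begin{lemm}\label{exceptional}
Let $L$ be a minimal Lagrangian submanifold. In the general setting, assume that its rank exceeds $n$ somewhere. In the Ricci-flat setting, assume that it has rank $n+m$. Then $\pi(L)$ contains an exceptional point.
\end{lemm}
\emph{Proof.}
In the general setting, some open subset of $L$ has constant rank greater than $n$. It projects to a CR-generic submanifold on which $\rho$ vanishes. This contains a CR-generic submanifold of dimension $n+1$, which is of the form $N_F$ in suitable affine coordinates.

In the Ricci-flat setting we apply Theorem \ref{two}. The maximal rank of $B(t)$ and the dimension of the complex span of $B_1,\dots,B_c$ do not depend on the choice of the $r_a$ and $Z_k$. They are lower semicontinuous on $N$, so we can choose a point near which both are constant. Take affine coordinates centred there with $T_0N=W$. Since $dz$ is parallel, $\sigma$ is a constant multiple of $(dz)^2$. After multiplying $z^1$ by a complex constant, the change of coordinates has determinant of modulus one and $\sigma$ is a real multiple of $(dz)^2$. Then (\ref{main}) holds, and its part of degree $m$ in $t$ is $\Im(\kappa^2\det B(t))=0$. By the choice of the point, one of (R1), (R2), (R3) holds. \QED

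\subsection{The linearized equations}

Parametrizing $N_F$ by $W$, we write the equations of each system as $E(\phi,F)=0$. Here $E$ takes values in a real vector space. It is rational in the derivatives of $F$ of order at most $2$ and in those of $\phi$ of order at most $o$, where $o=4$ for (K) and $o=3$ otherwise.

Suppose that the equations and the side conditions hold at the origin. We keep $F$ fixed and linearize $E$ in the direction $\delta\phi=\psi$. Let $\Sigma\psi$ be the expression obtained by keeping only the derivatives of $\psi$ of order $o$, freezing their coefficients at the origin, and evaluating them on $W$. Let $\Delta_\phi=g^{\alpha\bar\beta}\pa_\alpha\pa_{\bar\beta}$, and let $\Delta_0$ be this operator with coefficients frozen at $0$. Finally, denote the Cauchy data of a function $\psi$ along $W$ by
\[
T\psi=(h,f_1,\dots,f_c)=(\psi,\pa_{y_1}\psi,\dots,\pa_{y_c}\psi)|_W .
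\]

\begin{lemm}\label{symbol}
We have $\Sigma=S(\pa)\,T\Delta_0$ for {\rm(K)}, and $\Sigma=S(\pa)\,T$ for the other systems, where $S$ is a matrix of real polynomials on $W^*$ with $c+1$ columns. Each column is homogeneous of degree at most $3$, and $S(\xi)$ is injective for some $\xi\in W^*$.
\end{lemm}
\emph{Proof.}
For (K), the variation of $\rho$ is $-i\pa\bar\pa\Delta_\phi\psi$. Put $z^1=s_1+is_2$ and $(h,f)=T\Delta_0\psi$. Then $\Sigma\psi$ is a non-zero constant multiple of
\[
d\Big(h_{s_2}\,ds_1-h_{s_1}\,ds_2+\sum f_a\,dx_a\Big).
\]
At $\xi=ds_1$ the symbol of this operator is $(h,f)\mapsto ds_1\wedge(-h\,ds_2+\sum f_a\,dx_a)$, which is injective.

\medskip

For the other systems, $\phi$ enters only through the Christoffel symbols in the $B_a$. Their variation is $\delta\Gamma^\alpha_{\gamma\epsilon}=g^{\alpha\bar\beta}\psi_{\gamma\epsilon\bar\beta}$ up to terms of lower order. So the frozen principal part of $\delta B_a$ is the matrix
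\[
-\big(\pa_{z^k}\pa_{z^l}Y_a\psi\big)\big|_W,\qquad Y_a=g^{\alpha\bar\beta}(0)\,\frac{\pa y_a}{\pa z^\alpha}\,\pa_{\bar\beta}.
\]
It depends only on $(h,f)=T\psi$, and it is of order three in $h$ and two in $f$. Its symbol at $\xi$ is $-\tau_a\,\eta\eta^T$, where
\[
\eta_k=\xi(\pa_{z^k}),\qquad\tau_a=\Big(h\,\xi+\sum_bf_b\,dy_b\Big)(Y_a),
\]
and $\xi$ is extended by zero on the $\pa_{y_b}$. To get $\Sigma$, one composes with the differential of the algebraic equations at $(B_1,\dots,B_c)(0)$. For $\eta\in\C^m$, let $C_\eta$ be the real vector space of those $\tau\in\C^c$ for which $(\tau_a\eta\eta^T)_a$ is in the kernel of this differential. Then $S(\xi)(h,f)=0$ if and only if $\tau\in C_\eta$.

\medskip

\noindent\emph{Step 1: there is $\eta\neq0$ with $\dim_\R C_\eta\leq1$.}
All matrices are now evaluated at the origin, where $\kappa^2$ is real. Set $\tau(t)=\sum\tau_at_a$ and $Q(t)=\eta^T\adj(B(t))\,\eta$, where $\adj$ denotes the adjugate. For (R1) and (R2), the linearization of the first equation says that the polynomial $\tau Q$ has real coefficients.

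In case (R1), the $t$ with $B(t)$ invertible are dense. So there are two invertible matrices $B(t')$ and $B(t'')$ which are not proportional over $\C$. Their adjugates are symmetric and not proportional, so $Q(t')/Q(t'')$ is a non-constant rational function of $\eta$. Choose $\eta$ where it is defined and not real. Then $Q$ is not a complex multiple of a real polynomial. Hence no non-zero $\tau\in C_\eta$ is a complex multiple of a real linear form; that is, $\tau$ does not divide $\bar\tau$. If also $\tau'\in C_\eta$, the reality of $\tau Q$ and $\tau'Q$ gives $\tau'\bar\tau=\bar\tau'\tau$. So $\tau'$ is a constant multiple of $\tau$, and the constant is real.

In case (R2), write $B_a=\beta_aA$ with $A$ invertible and $\beta\in\C^c\setminus\{0\}$. Choose $\eta$ with $Q\not\equiv0$. Since $m\geq2$, the matrices $A$ and $\eta\eta^T$ are independent. The linearization of $B_a\wedge B_b=0$ thus gives $\tau_a\beta_b=\tau_b\beta_a$, so $\tau\in\C\beta$. The reality of $\tau Q$ then confines $\tau$ to a real line.

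In case (R3), the set of $t$ for which $B(t)$ has rank $s$ is open and non-empty, so it contains a basis $t^1,\dots,t^c$ of $\R^c$. Choose $v_a\neq0$ in $\ker B(t^a)$, and choose $\eta$ with $\eta^Tv_a\neq0$ for all $a$. At a matrix of rank $s$, the differentials of the minors of order $s+1$ vanish exactly on the variations which map the kernel into the image. As $B(t^a)$ is symmetric, $v_a^T$ annihilates its image. So $\tau\in C_\eta$ implies $\tau(t^a)(\eta^Tv_a)^2=0$ for all $a$, and $C_\eta=0$.

\medskip

\noindent\emph{Step 2: choice of $\xi$.}
The matrix $(dy_b(Y_a))$ is Hermitian positive definite. Hence the vectors $\pa_{z^k}$ ($k\le m$) and $\overline{Y_a}$ form a basis of $T^{1,0}_0\C^n$, and
\[
\theta\mapsto\big((\theta(\pa_{z^k}))_k,\ (\theta(Y_a))_a\big)
\]
is a real isomorphism from the real covectors of $\C^n$ onto $\C^m\times\C^c$. It maps the span of the $dy_b$ onto $\{0\}\times U$, where $\dim_\R U=c$ and $U\cap iU=0$.

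Take $\eta$ as in Step 1. Replacing $\eta$ by $e^{i\pi/4}\eta$ replaces $C_\eta$ by $iC_\eta$, so we may assume that $C_\eta\cap U=0$. Since $c\geq2$, we have $\dim(U+C_\eta)\leq c+1<2c$, and there is $\tau^0\in\C^c$ outside $U+C_\eta$. Let $\theta^0$ be the covector corresponding to $(\eta,\tau^0)$, and let $\xi=\theta^0|_W$. The extension of $\xi$ by zero differs from $\theta^0$ by a combination of the $dy_b$. So $(h,f)\mapsto\tau$ is an isomorphism of $\R^{c+1}$ onto $\R\tau^0\oplus U$. This space meets $C_\eta$ only at $0$, hence $S(\xi)$ is injective. \QED

\subsection{Counting jets}

Let $\cP_q$ denote the real homogeneous polynomials of degree $q$. We shall use the following standard fact: if $R\neq0$ is a real homogeneous polynomial of degree $b$, then
\begin{equation}\label{onto}
R(\pa):\cP_q\to\cP_{q-b}\quad\text{is onto.}
\end{equation}
Indeed its adjoint for the inner product $(f,f')\mapsto f(\pa)f'$ is multiplication by $R$, which is injective.

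Let $\cE^\ell$ be the set of $\ell$-jets at $0$ of real functions $\phi$ with $(\phi_{\alpha\bar\beta}(0))>0$. In the Ricci-flat setting we require in addition that $\det(\phi_{\alpha\bar\beta})=1+O(|z|^{\ell-1})$. In that setting, by (\ref{onto}) for $\Delta_0$, equations of the form $\Delta_\phi\psi=f$ can be solved degree by degree. This has two consequences. First, $\cE^\ell$ is a smooth manifold, whose tangent space consists of the jets with $\Delta_\phi\psi=O(|z|^{\ell-1})$. Second, every $\Delta_0$-harmonic polynomial in $\cP_q(\C^n)$, $q\leq\ell$, is the lowest order term of a tangent vector.

\begin{prop}\label{count}
In either setting, for all large $\ell$ there is a closed semi-algebraic subset $\cB$ of $\cE^\ell$, of codimension greater than $2n$, which contains the $\ell$-jet of $\phi(p+\cdot)$ whenever $p$ is exceptional for $\phi$.
\end{prop}
\emph{Proof.}
Set $e_q=\dim\cP_q(W)$, with $e_q=0$ for $q<0$, and
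\[
d_\ell=\sum_{q\leq\ell}e_q=\binom{\ell+n+m}{n+m}.
\]
Fix one of the finitely many systems. Let $\cZ$ be the set of pairs of $\ell$-jets $(\phi,F)$, with $\phi\in\cE^\ell$, $F(0)=0$ and $dF(0)=0$, for which the side conditions hold and the $(\ell-o)$-jet of $E(\phi,F)$ vanishes. It is semi-algebraic. At a point of $\cZ$, we estimate the rank of the differential of this $(\ell-o)$-jet with respect to $\phi\in\cE^\ell$.

Suppose that a tangent vector $\psi$ has lowest order term $\psi_q\in\cP_q(\C^n)$, with $o\leq q\leq\ell$. Since $N_F$ is tangent to $W$, the variation of $E$ is $\Sigma\psi_q$, which has degree $q-o$, plus terms of higher degree. The rank is therefore at least the sum over $q$ of the ranks of $\Sigma$ on the spaces of admissible $\psi_q$. All polynomials are admissible in the general setting, and the $\Delta_0$-harmonic ones in the Ricci-flat setting.

The map $T$ sends $\cP_q(\C^n)$ onto $\cP_q(W)\oplus\cP_{q-1}(W)^c$. In the Ricci-flat setting it remains onto when restricted to harmonic polynomials. To see this, solve $\Delta_0\psi=0$ as a power series in $y_c$, with Cauchy data $h+\sum_{a<c}y_af_a$ and $f_c$ on $\{y_c=0\}$; the solution is a homogeneous polynomial of degree $q$. By Lemma \ref{symbol} and (\ref{onto}), the rank of $\Sigma$ in degree $q$ is thus the rank of $S(\pa)$ on $\cP_{q'}(W)\oplus\cP_{q'-1}(W)^c$, where $q'=q-2$ for (K) and $q'=q$ otherwise.

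By Lemma \ref{symbol}, $S$ has a non-zero minor $R$ of order $c+1$, homogeneous of some degree $b\leq3c+3$. By Cramer's rule, if $S(\pa)(h,f)=0$, then $R(\pa)$ annihilates $h$ and every $f_a$. By (\ref{onto}), the rank of $\Sigma$ in degree $q$ is at least
\[
e_{q'-b}+c\,e_{q'-1-b}\geq(c+1)\,e_{q-q_0},\qquad q_0=3c+6 .
\]
Summing over $q$, the differential has rank at least $(c+1)d_{\ell-q_0}$ at every point of $\cZ$.

Consequently, for fixed $F$, the fibre of $\cZ$ is locally contained in a submanifold of $\cE^\ell$ of codimension $(c+1)d_{\ell-q_0}$. The jets $F$ form a space of dimension at most $c\,d_\ell$. By the dimension theory of semi-algebraic sets \cite[Chapters 2 and 9]{BCR},
\[
\dim\cZ\leq\dim\cE^\ell-(c+1)\,d_{\ell-q_0}+c\,d_\ell .
\]
The group of complex matrices with determinant of modulus one acts on $\cE^\ell$ and has dimension less than $2n^2$. Project the sets $\cZ$ to $\cE^\ell$, take the union of their translates under this group, and let $\cB$ be its closure. Semi-algebraic images and closures do not increase dimension, so
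\[
\operatorname{codim}\cB\geq(c+1)\,d_{\ell-q_0}-c\,d_\ell-2n^2=\frac{\ell^{\,n+m}}{(n+m)!}+O(\ell^{\,n+m-1}).
\]
This exceeds $2n$ for large $\ell$. \QED

\subsection{Perturbing the metric}

\emph{Proof of Theorem \ref{three}.}
Take $\ell$ and $\cB$ as in Proposition \ref{count}, in the general setting. Cover $M$ by the interiors of finitely many compact sets $C_\iota$, each contained in a chart where a fixed metric of the class has a potential $\phi_\iota$. By the $\pa\bar\pa$-lemma, the metrics of the class are those with potentials $\phi_\iota+v$, where $v$ ranges over an open subset of $C^\infty(M)$, and the map from $v$ to the metric is continuous and open. Let $\mathcal O$ be the set of those $v$ such that, for all $\iota$, the $\ell$-jet of $\phi_\iota+v$ at each point of $C_\iota$ lies outside $\cB$. It is open, since $\cB$ is closed. For $v\in\mathcal O$, Lemma \ref{exceptional} shows that all minimal Lagrangian submanifolds have rank $n$, so Theorem \ref{one}(i) applies.

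To prove density, fix $v_0$ and choose a finite-dimensional space $\cV\subset C^\infty(M)$ which realizes all $\ell$-jets at every point. For small $\psi\in\cV$, the map sending $(p,\psi)$ to the $\ell$-jet of $\phi_\iota+v_0+\psi$ at $p$ is a submersion to $\cE^\ell$. The preimage of $\cB$ is a finite union of submanifolds of codimension greater than $2n$, hence of dimension less than $\dim\cV$. Its projection to $\cV$ has measure zero. So $v_0+\psi\in\mathcal O$ for almost all small $\psi$. \QED

In the Ricci-flat case we use the Lax--Malgrange approximation theorem \cite{La}, \cite{Ma}, in the following form. Let $M$ be a connected non-compact analytic Riemannian manifold, and let $O$ be an open subset whose complement has no compact component. Then every harmonic function on $O$ is a limit in $C^\infty(O)$ of functions harmonic on $M$.

\medskip

\noindent\emph{Proof of Theorem \ref{four}(ii).}
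By (\ref{bound}), the ranks to be excluded are the $n+m$ with $2\leq m\leq n-2$. Choose $\ell$ large enough for all these $m$, and let $\cB\subset\cE^\ell$ be the union of the sets given by Proposition \ref{count}. Cover $\overline{M'}$ by the interiors of finitely many compact sets $C_\iota$, each contained in a chart where $g$ has a potential $\phi_\iota$ with $\det((\phi_\iota)_{\alpha\bar\beta})=1$.

Let $p\in C_\iota$. A tangent vector to $\cE^\ell$ at the jet of $\phi_\iota$ at $p$ is a formally harmonic $\ell$-jet. It is determined by its Cauchy data on a real hyperplane, so by the Cauchy--Kovalevskaya theorem it is the jet of a harmonic function on a small ball. By the approximation theorem, the jets of functions harmonic on $M$ form a dense linear subspace of this finite-dimensional tangent space, hence all of it. By compactness, a single finite-dimensional space $\cV$ of harmonic functions on $M$ realizes all these tangent vectors, for all $\iota$ and all $p\in C_\iota$.

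Let $M''$ be a relatively compact domain with smooth boundary containing all the $C_\iota$, and let $\omega$ be the K\"ahler form. For $\psi\in\cV$ consider the problem
\[
(\omega+i\pa\bar\pa v)^n=\omega^n\ \text{ in }M'',\qquad v=\psi\ \text{ on }\pa M''.
\]
Its linearization at $v=0$ is the Dirichlet problem for the Laplacian, which is an isomorphism in H\"older spaces. The implicit function theorem and elliptic regularity give, for small $\psi$, a solution $v_\psi$ which is smooth jointly in $\psi$ and in the point of $M''$, with $v_0=0$. Since the elements of $\cV$ are harmonic, the derivative of $\psi\mapsto v_\psi$ at $0$ is the restriction to $M''$.

Hence the map sending $(p,\psi)$ to the $\ell$-jet of $\phi_\iota+v_\psi$ at $p$ takes values in $\cE^\ell$, and it is a submersion near $C_\iota\times\{0\}$. As in the previous proof, for almost all small $\psi$ these jets avoid $\cB$ for all $\iota$ and all $p\in C_\iota$. The forms $\omega+i\pa\bar\pa v_\psi$ define Ricci-flat K\"ahler metrics on $M''$ which tend to $g$ as $\psi\to0$. By Lemma \ref{exceptional}, for almost all small $\psi$ the bundle $TM'$ contains no minimal Lagrangian submanifold of rank $n+m$ with $2\leq m\leq n-2$. \QED

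\begin{thebibliography}{AGR}

\bibitem[An1]{An1} H. Anciaux, \emph{Minimal Lagrangian submanifolds in indefinite complex space}, arXiv:1011.3756.

\bibitem[An2]{An2} H. Anciaux, \emph{Spaces of geodesics of pseudo-Riemannian space forms and normal congruences of hypersurfaces}, arXiv:1112.1758.

\bibitem[AGR]{AGR} H. Anciaux, B. Guilfoyle, P. Romon, \emph{Minimal Lagrangian surfaces in the tangent bundle of a Riemannian surface}, J. Geom. Phys. 61 (2011), 237--247; arXiv:0807.1387.

\bibitem[AR]{AR} H. Anciaux, P. Romon, \emph{A canonical structure on the tangent bundle of a pseudo- or para-K\"ahler manifold}, Monatsh. Math. 174 (2014), 329--355; arXiv:1301.4638.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Bo]{Bo} V. Borrelli, \emph{Maslov form and $J$-volume of totally real immersions}, J. Geom. Phys. 25 (1998), 271--290.

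\bibitem[Br]{Br} R. Bryant, \emph{Minimal Lagrangian submanifolds of K\"ahler--Einstein manifolds}, Lecture Notes in Math. 1255, Springer, 1987, 1--12.

\bibitem[Dg]{Dg} Y. Dong, \emph{On indefinite special Lagrangian submanifolds in indefinite complex Euclidean spaces}, arXiv:0805.2718.

\bibitem[GK]{GK} B. Guilfoyle, W. Klingenberg, \emph{An indefinite K\"ahler metric on the space of oriented lines}, J. London Math. Soc. 72 (2005), 497--509.

\bibitem[HL]{HL} R. Harvey, H. B. Lawson, \emph{Calibrated geometries}, Acta Math. 148 (1982), 47--157.

\bibitem[IK]{IK} T. Ivey, S. Karigiannis, \emph{Twisted-austere submanifolds in Euclidean space}, arXiv:2006.15119.

\bibitem[KL]{KL} S. Karigiannis, N. C.-H. Leung, \emph{Deformations of calibrated subbundles of Euclidean spaces via twisting by special sections}, arXiv:1108.6090.

\bibitem[La]{La} P. Lax, \emph{A stability theorem for solutions of abstract differential equations, and its application to the study of the local behavior of solutions of elliptic equations}, Comm. Pure Appl. Math. 9 (1956), 747--766.

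\bibitem[LP]{LP} J. Lotay, T. Pacini, \emph{From minimal Lagrangian to $J$-minimal submanifolds: persistence and uniqueness}, arXiv:1704.08226.

\bibitem[Ma]{Ma} B. Malgrange, \emph{Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann. Inst. Fourier 6 (1956), 271--355.

\bibitem[MW]{MW} T. Murphy, F. Wilhelm, \emph{Random manifolds have no totally geodesic submanifolds}, arXiv:1703.09240.

\end{thebibliography}

\end{document}
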